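\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\osigma}{\overline{\sigma}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\oInn}{\overline{Inn}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Amenable group actions on McDuff factors and invariant
C$^*$-subalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a separable weakly dense C$^*$-subalgebra of a McDuff factor $\cM$,
and consider two centrally free actions of a countable amenable group on $\cM$
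which agree modulo approximately inner automorphisms. For nuclear $A$, Sato
proved that an outer conjugacy between them can be implemented by an
approximately inner automorphism of $A$. We give a short proof, in which the
intertwining construction is replaced by an elementary lemma on orbits of
Polish groups. The proof does not need nuclearity, and it gives cocycle
conjugacy directly.
\end{abstract}

\section{Introduction}
Connes' work on automorphisms of factors \cite{Con} was extended to discrete
amenable groups by Ocneanu \cite{Ocn}, who showed that two centrally free
actions on a McDuff factor $\cM$ are cocycle conjugate once they agree modulo
approximately inner automorphisms. Masuda \cite{Mas}, \cite{Mas2} found a proof
without model actions, based on Ocneanu's cohomology vanishing and on the
intertwining argument of Evans and Kishimoto \cite{EK}. Sato
\cite[Theorem 3.1]{Sat} then showed that the conjugating automorphism can be
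chosen to come from an approximately inner automorphism of any given separable
nuclear weakly dense C$^*$-subalgebra $A$.

Sato's proof has two parts. First, central sequences of $\cM$ are lifted to $A$
by means of Haagerup's theorem that nuclear C$^*$-algebras are amenable
\cite{Ha}. Kirchberg and R{\o}rdam \cite[Theorem 3.3]{KR} later saw that in the
tracial case a quasicentral approximate unit suffices for this, and Ando and
Kirchberg \cite{AK} treated non-tracial algebras. The second and longer part
runs Masuda's intertwining with additional norm estimates. It is an induction
on five pairs of conditions, in which the actions change at every step,
followed by convergence estimates for two sequences of automorphisms and two
sequences of unitary families. The aim of this note is to prove the theorem
without that construction.

We let a single Polish group, made of unitary perturbations in $\cM$ and
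automorphisms of $A$, act on a space containing the two actions. Vanishing of
2-cohomology shows that they have the same orbit closure. Vanishing of
1-cohomology shows that their orbit maps are almost open. By a general lemma
these two properties force the orbits to coincide. Each property is checked
only at the two given actions, and all convergence comes from the completeness
of the group.

In Section \ref{Sec2} we prove the lifting lemma by the method of \cite{KR},
and we state Ocneanu's two vanishing results for the central sequence algebra.
Apart from textbook facts, these are the only results we quote, and the proof
in \cite{Sat} rests on them as well. We use neither the classification theorem
of Ocneanu and Masuda nor Haagerup's theorem. We also avoid 2-cohomology
vanishing in $\cM$ itself \cite[Theorem 7.6]{Ocn}, which enters \cite{Sat}
through \cite[Corollary 5]{Mas}. In Section \ref{Sec3} we prove the main
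result, Theorem \ref{Thm}. The lemma on orbits is not new: it belongs to the
theory around Effros' theorem \cite{Eff}, \cite{Anc}, and we include its proof.
A different abstract framework for intertwining, for actions on
C$^*$-algebras, is due to Szab\'o \cite{Sza}.

We end the introduction with notation. We write $U(B)$ for the unitary group of
a unital C$^*$-algebra $B$. For a separable C$^*$-algebra $A$, the group
$\Aut(A)$ carries the point-norm topology. An automorphism of $A$ is
\emph{approximately inner} if it is a limit of automorphisms $\Ad v$, with $v$
a unitary of $A$, or of its unitization if $A$ has no unit. For a von Neumann
algebra $\cM$ with separable predual, $U(\cM)$ carries the strong$*$ topology
and $\Aut(\cM)$ the topology of pointwise norm convergence on $\cM_*$. The
closure of the inner automorphisms is denoted by $\oInn(\cM)$. The groups
$\Aut(A)$, $U(\cM)$ and $\Aut(\cM)$ are Polish, and the maps $u\mapsto\Ad u$
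and $(\theta,u)\mapsto\theta(u)$ are continuous on $U(\cM)$ and on
$\Aut(\cM)\times U(\cM)$. We put $[x,y]=xy-yx$ and $[x,\psi](y)=\psi([y,x])$
for $x,y\in\cM$ and $\psi\in\cM_*$. A free ultrafilter $\omega$ on $\N$ is
fixed throughout.

\section{Central sequences}\label{Sec2}
Let $\cM$ be a von Neumann algebra with separable predual. We need a few
standard facts, for which see \cite[Chapter 5]{Ocn} or
\cite[Section XIV.4]{Tak}. Let $\cC$ be the C$^*$-algebra of \emph{central
sequences}, that is, of bounded sequences $(x_n)_n$ in $\cM$ with
$\lim_{n\to\omega}\|[x_n,\psi]\|=0$ for all $\psi\in\cM_*$. The bounded
sequences which tend to $0$ strongly$*$ along $\omega$ form a closed ideal
$\cI$ of $\cC$, and $\cM_\omega=\cC/\cI$ is a von Neumann algebra. If $a\in\cM$
is regarded as a constant sequence, then
\begin{equation}\label{EqIdeal}
a\cI+\cI a\subset\cI,\qquad [x,a]\in\cI\quad\text{for }x\in\cC.
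\end{equation}
A sequence of unitaries $u_n$ is central if and only if $\Ad u_n\to\id$ along
$\omega$.

The following lemma replaces \cite[Lemma 2.1]{Sat}. Its proof is taken from
that of \cite[Theorem 3.3]{KR}; see also \cite{AK}.

\begin{lemma}\label{LemLift}
Let $A$ be a unital separable weakly dense C$^*$-subalgebra of $\cM$, let
$F\subset A$ be finite, and let $\varepsilon>0$. Every $V\in U(\cM_\omega)$ is
represented by a central sequence of unitaries $v_n\in U(A)$ such that
$\|[v_n,a]\|<\varepsilon$ for all $a\in F$ and $n\in\N$.
\end{lemma}
\begin{proof}
Write $V=\exp(iT)$ with $T\in\cM_\omega$ self-adjoint. The strong$*$ topology
is metrizable on bounded sets, so by Kaplansky's density theorem $T$ is
represented by a self-adjoint $t\in\cC\cap\ell^\infty(A)$. Let
$B\subset\ell^\infty(A)$ be the C$^*$-algebra generated by $t$ and $A$. By
(\ref{EqIdeal}), $J=B\cap\cI$ is a closed ideal of $B$ which contains $[t,a]$
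for all $a\in A$. Take an approximate unit $(e_\lambda)$ of $J$, consisting of
positive contractions, which is quasicentral in $B$
\cite[Theorem 3.12.14]{Ped}. Put $t_\lambda=(1-e_\lambda)t(1-e_\lambda)$. Then
$t_\lambda-t\in J$, so $t_\lambda$ represents $T$, and the unitary
$\exp(it_\lambda)\in\ell^\infty(A)$ represents $V$. For $a\in A$ we have, in
the norm of $\ell^\infty(A)$,
\[
\|[\exp(it_\lambda),a]\|\leq\|[t_\lambda,a]\|
\leq\|(1-e_\lambda)[t,a]\|+2\|t\|\,\|[e_\lambda,a]\|\longrightarrow0 .
\]
Thus we may take $(v_n)_n=\exp(it_\lambda)$ for a large $\lambda$.
\end{proof}

Every convergent sequence $(\theta_n)_n$ in $\Aut(\cM)$ induces an automorphism
$(x_n)_n\mapsto(\theta_n(x_n))_n$ of $\cM_\omega$. In particular $\Aut(\cM)$
acts on $\cM_\omega$, and inner automorphisms act trivially. An action $\alpha$
of a discrete group $G$ on a factor $\cM$ is \emph{centrally free} if
$\alpha_g$ acts nontrivially on $\cM_\omega$ for every $g\neq1$. An
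\emph{$\alpha$-cocycle} is a family of unitaries with
$U_g\alpha_g(U_h)=U_{gh}$. A \emph{cocycle action} $(\gamma,c)$ consists of
automorphisms $\gamma_g$ and unitaries $c_{g,h}$ such that $\gamma_1=\id$,
$c_{1,g}=c_{g,1}=1$, and
\[
\gamma_g\circ\gamma_h=\Ad c_{g,h}\circ\gamma_{gh},\qquad
c_{g,h}c_{gh,k}=\gamma_g(c_{h,k})c_{g,hk}.
\]

\begin{theorem}[Ocneanu {\cite[Propositions 7.2 and 7.4]{Ocn}}]\label{ThmOcn}
Let $\cM$ be a McDuff factor with separable predual and $G$ a countable
discrete amenable group.
\begin{enumerate}
\item[\rm(i)] Let $\alpha$ be a centrally free action of $G$ on $\cM$. Every
$\alpha$-cocycle in $\cM_\omega$ has the form $g\mapsto V\alpha_g(V^*)$ for
some $V\in U(\cM_\omega)$.
\item[\rm(ii)] Let $(\gamma,C)$ be a cocycle action of $G$ on $\cM_\omega$,
where each $\gamma_g$ is induced by a convergent sequence $(\gamma^n_g)_n$ in
$\Aut(\cM)$. Suppose that for $g\neq1$ each $\gamma_g^n$, as well as
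$\lim_n\gamma_g^n$, acts nontrivially on $\cM_\omega$. Then there are
$W_g\in U(\cM_\omega)$ with $W_g\gamma_g(W_h)C_{g,h}W_{gh}^*=1$ for all
$g,h\in G$.
\end{enumerate}
\end{theorem}

Ocneanu states these results for semiliftable, strongly free (cocycle) actions
on $\cM_\omega$. Semiliftable means induced by convergent sequences, and strong
freeness follows from the hypotheses above by \cite[Lemmas 5.6 and 5.7]{Ocn}.

\section{The cocycle conjugacy theorem}\label{Sec3}
The following theorem contains \cite[Theorem 3.1]{Sat}, where $A$ is assumed
to be nuclear.

\begin{theorem}\label{Thm}
Let $A$ be a separable weakly dense C$^*$-subalgebra of a McDuff factor $\cM$.
Let $\alpha$ and $\beta$ be centrally free actions on $\cM$ of a countable
discrete amenable group $G$, with $\alpha_g\circ\beta_g^{-1}\in\oInn(\cM)$ for
all $g\in G$. Then there are an $\alpha$-cocycle $(U_g)_g$ in $\cM$ and an
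approximately inner automorphism $\sigma$ of the C$^*$-algebra $A$, extending
to $\osigma\in\Aut(\cM)$, such that
\[
\Ad U_g\circ\alpha_g=\osigma\circ\beta_g\circ\osigma^{-1},\qquad g\in G.
\]
\end{theorem}

Since $\cM$ is a factor, the GNS representation of any normal state is
faithful, and its Hilbert space is separable because $A$ is. Hence $\cM_*$ is
separable. We may also assume that $1\in A$, because an approximately inner
automorphism of $A+\C1$ maps the ideal $A$ onto itself.

We now introduce the Polish group. Let $H$ be the closure of the subgroup
$\{(\Ad v|_A,\Ad v): v\in U(A)\}$ in $\Aut(A)\times\Aut(\cM)$. Convergence in
either coordinate implies pointwise weak convergence on $A$. So every element
of $H$ is a pair $(\sigma,\osigma)$ in which $\sigma$ is approximately inner
and $\osigma$ extends $\sigma$, and we denote this pair by $\sigma$. Let
$K=U(\cM)^G$, with pointwise multiplication. The group $H$ acts continuously on
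$K$, coordinate by coordinate, so that
\[
\Gamma=K\rtimes H
\]
is a Polish group in the product topology. It acts continuously on the
metrizable space $X=\Aut(\cM)^G\times U(\cM)^{G\times G}$ by the usual formulas
for perturbing and conjugating cocycle actions:
\begin{align*}
u\cdot(\gamma,c)&=\bigl(\Ad u_g\circ\gamma_g,\ \
 u_g\gamma_g(u_h)c_{g,h}u_{gh}^*\bigr), && u\in K,\\
\sigma\cdot(\gamma,c)&=\bigl(\osigma\circ\gamma_g\circ\osigma^{-1},\ \
 \osigma(c_{g,h})\bigr), && \sigma\in H.
\end{align*}
We identify $\alpha$ and $\beta$ with the points $(\alpha,1)$ and $(\beta,1)$
of $X$. The theorem says that they lie in the same orbit.

For $v\in U(A)$ define $\partial v\in K$ by $(\partial v)_g=v\alpha_g(v^*)$.
This is an $\alpha$-cocycle, and therefore
\begin{equation}\label{EqCob}
(\Ad v)\cdot\alpha=(\partial v)\cdot\alpha .
\end{equation}
The elements $\Ad v$ are dense in $H$, so it follows that
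$\overline{\Gamma\cdot\alpha}=\overline{K\cdot\alpha}$.

\begin{lemma}\label{LemOpen}
For every neighbourhood $N$ of $1$ in $\Gamma$, the set
$\overline{N\cdot\alpha}$ is a neighbourhood of $\alpha$ in
$\overline{\Gamma\cdot\alpha}$.
\end{lemma}
\begin{proof}
We may assume that $N=N_KN_H$, where $N_K$ and $N_H$ are neighbourhoods of the
identity in $K$ and $H$. It suffices to find an open set $O\subset X$ with
$\alpha\in O$ and $O\cap(K\cdot\alpha)\subset N\cdot\alpha$, since then
\[
O\cap\overline{\Gamma\cdot\alpha}=O\cap\overline{K\cdot\alpha}
\subset\overline{N\cdot\alpha}.
\]
If there is no such $O$, we can find $u^n\in K$, $n\in\N$, with
$u^n\cdot\alpha\to\alpha$ and $u^n\cdot\alpha\notin N\cdot\alpha$ for all $n$.
The convergence means that
\[
\Ad u^n_g\to\id,\qquad u^n_g\alpha_g(u^n_h)(u^n_{gh})^*\to1,\qquad g,h\in G.
\]
Thus the sequences $(u^n_g)_n$ are central and define an $\alpha$-cocycle in
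$\cM_\omega$. By Theorem \ref{ThmOcn}(i), this cocycle equals $V\alpha_g(V^*)$
for some $V\in U(\cM_\omega)$.

We can represent $V$ by unitaries $v_n\in U(A)$ such that $\Ad v_n\in N_H$ for
$\omega$-almost all $n$. Indeed, Lemma \ref{LemLift} puts every $\Ad v_n|_A$ in
a prescribed neighbourhood of $\id$ in $\Aut(A)$, while $\Ad v_n\to\id$ in
$\Aut(\cM)$ along $\omega$ because $(v_n)_n$ is central. By the choice of $V$,
the elements $w^n=u^n(\partial v_n)^{-1}$ tend to $1$ in $K$ along $\omega$.
Hence, for $\omega$-almost all $n$, (\ref{EqCob}) gives
\[
u^n\cdot\alpha=w^n(\partial v_n)\cdot\alpha=w^n(\Ad v_n)\cdot\alpha
\in N_KN_H\cdot\alpha ,
\]
which is a contradiction.
\end{proof}

The next argument is the first half of the proof of
\cite[Proposition 4]{Mas}. As in \cite[Section 4]{Mas2}, approximate cocycles
are enough for us.

\begin{lemma}\label{LemDense}
The point $\beta$ belongs to $\overline{\Gamma\cdot\alpha}$.
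\end{lemma}
\begin{proof}
Since $\beta_g\circ\alpha_g^{-1}\in\oInn(\cM)$, there are $u^n\in K$ with
$u^n_1=1$ and $\Ad u^n_g\circ\alpha_g\to\beta_g$ for all $g$. Each
$(\gamma^n,c^n):=u^n\cdot\alpha$ is a cocycle action on $\cM$, and
\[
\Ad c^n_{g,h}=\gamma^n_g\circ\gamma^n_h\circ(\gamma^n_{gh})^{-1}
\longrightarrow\beta_g\circ\beta_h\circ\beta_{gh}^{-1}=\id .
\]
So the sequences $(c^n_{g,h})_n$ are central, and $(\gamma^n,c^n)_n$ induces a
cocycle action on $\cM_\omega$. Theorem \ref{ThmOcn}(ii) applies to it, because
$\alpha$ and $\beta$ are centrally free. Represent the resulting
$W_g\in U(\cM_\omega)$ by central sequences of unitaries $(w^n_g)_n$. Then
\[
w^nu^n\cdot\alpha=\bigl(\Ad w^n_g\circ\gamma^n_g,\ \
w^n_g\gamma^n_g(w^n_h)c^n_{g,h}(w^n_{gh})^*\bigr)
\]
tends to $(\beta,1)$ along $\omega$.
\end{proof}

The last lemma involves no operator algebras. It can be read off from the usual
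criterion for an orbit to be comeagre (see for instance
\cite[Lemma 2.2]{Iye}). The direct argument below is familiar from proofs of
Effros' theorem; compare \cite{Anc}.

\begin{lemma}\label{LemOrbit}
Let a Polish group $\Gamma$ act continuously on a metric space $(X,d)$, and let
$x,y\in X$ have the same orbit closure $Y$. Suppose that for $z\in\{x,y\}$ and
every neighbourhood $N$ of $1$ in $\Gamma$, the set $\overline{Nz}$ is a
neighbourhood of $z$ in $Y$. Then $\Gamma x=\Gamma y$.
\end{lemma}
\begin{proof}
If $P\subset\Gamma$ is open, $p\in P$ and $z\in\{x,y\}$, then
$\overline{Pz}=p\,\overline{p^{-1}Pz}$ is a neighbourhood of $pz$ in $Y$. Fix a
complete compatible metric on $\Gamma$. Put $P_0=Q_0=\Gamma$ and $p_1=1$, so
that $p_1x\in\overline{Q_0y}$.

Given $p_n\in P_{n-1}$ with $p_nx\in\overline{Q_{n-1}y}$, choose an open set
$P_n$ of diameter less than $1/n$ with $p_n\in P_n\subset P_{n-1}$. The
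neighbourhood $\overline{P_nx}$ of $p_nx$ meets $Q_{n-1}y$, so there is
$q_n\in Q_{n-1}$ with $q_ny\in\overline{P_nx}$. Exchanging the roles of $x$ and
$y$, we find an open set $Q_n$ of diameter less than $1/n$ with
$q_n\in Q_n\subset Q_{n-1}$, and $p_{n+1}\in P_n$ with
$p_{n+1}x\in\overline{Q_ny}$.

Now pick $r_n\in P_n$ with $d(r_nx,q_ny)<1/n$. The sequences $(r_n)_n$ and
$(q_n)_n$ are Cauchy, and their limits $r$ and $q$ satisfy $rx=qy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
The hypotheses are symmetric in $\alpha$ and $\beta$, so Lemmas \ref{LemOpen}
and \ref{LemDense} also hold with the two actions exchanged. In particular
$\overline{\Gamma\cdot\alpha}=\overline{\Gamma\cdot\beta}$, and Lemma
\ref{LemOrbit} gives $u\in K$ and $\sigma\in H$ with
$\alpha=u\sigma\cdot\beta$. Put $U=u^{-1}$. The two coordinates of the equation
$U\cdot\alpha=\sigma\cdot\beta$ are
\[
\Ad U_g\circ\alpha_g=\osigma\circ\beta_g\circ\osigma^{-1},\qquad
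U_g\alpha_g(U_h)U_{gh}^*=1. \qedhere
\]
\end{proof}

\begin{remark}
Lemmas \ref{LemLift} and \ref{LemOrbit} also give the corollary below, which is
in the spirit of \cite{Pow} and \cite{FKK} and was not used above. It explains
why the invariance of $A$ costs nothing. If
$\Ad U_g\circ\alpha_g=\theta\circ\beta_g\circ\theta^{-1}$ for actions of any
group, and $\theta=\Ad W\circ\osigma$, then the same equation holds with
$W^*U_g\alpha_g(W)$ and $\osigma$ in place of $U_g$ and $\theta$.
\end{remark}

\begin{corollary}
Let $\cM$ and $A$ be as in Lemma \ref{LemLift}. Every $\theta\in\oInn(\cM)$ has
the form $\Ad W\circ\osigma$, where $W\in U(\cM)$ and $\osigma\in\Aut(\cM)$
extends an approximately inner automorphism of $A$.
\end{corollary}
\begin{proof}
Define $H$ as before, and let $U(\cM)\rtimes H$ act on $\oInn(\cM)$ by
$u\sigma\cdot\rho=\Ad u\circ\osigma\circ\rho$. Every orbit is dense. Let $N$ be
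a neighbourhood of $1$. If $\Ad u_n\to\id$, then Lemma \ref{LemLift}, applied
to the class of $(u_n)_n$, gives $v_n\in U(A)$ such that
$\Ad u_n=\Ad(u_nv_n^*)\circ\Ad v_n\in N\cdot\id$ for $\omega$-almost all $n$.
As in Lemma \ref{LemOpen}, it follows that $\overline{N\cdot\id}$ is a
neighbourhood of $\id$. By right translation, $\overline{N\cdot\theta}$ is a
neighbourhood of $\theta$. Now apply Lemma \ref{LemOrbit} to $\id$ and
$\theta$.
\end{proof}

\end{document}
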